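\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\ak}{\mathfrak{a}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fst}{\mathcal{F}^{\st}}
\newcommand{\Lgp}[1]{{}^{L}{#1}}
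\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A Short Proof of the Existence of Stable Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tempered embedding of $L$-groups $\Lgp{H}\to\Lgp{G}$ sends stable tempered characters of $H$ to those of $G$, and Langlands asked whether this map is dual to a transfer of functions. Sunohara showed that it is, for Schwartz functions, test functions, and $K$-finite test functions, and that the transfer is continuous. His theorem holds over every local field of characteristic zero, granted the local Langlands correspondence in the $p$-adic case. We give a short proof in the same generality. The transfer is defined by one formula for its invariant Fourier transform, its continuity comes from the closed graph theorem, and the required finiteness comes from the rigidity of discrete parameters. The proof uses neither stable spectral density nor the stable Paley--Wiener isomorphisms. Those isomorphisms follow in a few lines once stable spectral density for test functions is added.
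\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Langlands's programme of Beyond Endoscopy \cite{LanBE} aims to detect functoriality by comparing the stable trace formulas of two groups. Any such comparison requires a way to pass, at each place, from functions on one group to functions on the other. This passage is called stable transfer. We show here that its construction needs little beyond the invariant Paley--Wiener theorems.

Let $F$ be a local field of characteristic zero, and let $H$ and $G$ be connected reductive $F$-groups, of which $G$ is quasisplit. Fix an injective $L$-homomorphism $\xi:\Lgp{H}\to\Lgp{G}$ whose restriction to the Weil group $W_F$ is tempered. Composition with $\xi$ is then a map
\[
\xi_*:\Phi_\temp(H)\longrightarrow\Phi_\temp(G)
\]
between the sets of tempered $L$-parameters. The local Langlands correspondence attaches a stable character $\Theta_\phi$ to each tempered parameter $\phi$. The properties of the correspondence that we use are listed in Hypothesis~\ref{hyp}. They are theorems when $F$ is archimedean. The problem raised in \cite[Questions A and B]{LanST} is the following.

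\begin{question}\label{question}
Given $f\in C_c^\infty(G(F))$, is there an $h\in C_c^\infty(H(F))$ with $\Theta_\phi(h)=\Theta_{\xi_*\phi}(f)$ for every $\phi\in\Phi_\temp(H)$?
\end{question}

The first answers came from character formulas. Langlands \cite{LanST} treated the maximal tori of $\SL_2$, where the transfer goes back to Gelfand and Graev \cite{GG}, and Johnstone \cite{Joh} treated certain elliptic tori of $\SL_\ell$ for $\ell$ an odd prime. Mok \cite{Mok} constructed stable transfers for odd orthogonal groups. Wong \cite{Won} approached quasisplit groups through the trace Paley--Wiener theorem, under an equal rank assumption. The general answer is due to Sunohara \cite{Sun}, and his is the only proof of the full statement that we know of.

To state it, let $\Sc(G)\supseteq\Sc_c(G)\supseteq\Sc_f(G)$ be the spaces formed by the stable orbital integrals of Harish-Chandra Schwartz functions, of test functions, and of $K$-finite test functions on $G(F)$. Each carries its quotient topology.

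\begin{theorem}[Sunohara]\label{main}
Suppose that $F$ is archimedean, or that $H$ and $G$ satisfy Hypothesis~\ref{hyp}. Then there is a continuous linear map $\Tc_\xi:\Sc(G)\to\Sc(H)$ such that
\[
\Theta_\phi\circ\Tc_\xi=\Theta_{\xi_*\phi},\qquad\phi\in\Phi_\temp(H).
\]
It maps $\Sc_c(G)$ continuously into $\Sc_c(H)$, and $\Sc_f(G)$ continuously into $\Sc_f(H)$.
\end{theorem}

Sunohara deduces this from a second theorem. It concerns the stable Fourier transform $\Fst$, which sends $f$ to the function $\phi\mapsto\Theta_\phi(f)$, and three explicit spaces $\Fs^\st(H)$, $\Fs_c^\st(H)$, $\Fs_f^\st(H)$ of functions on $\Phi_\temp(H)$.

\begin{theorem}[Sunohara]\label{stablePW}
Suppose that $F$ is archimedean, or that $H$ satisfies Hypothesis~\ref{hyp}. Then $\Fst$ maps $\Sc(H)$, $\Sc_c(H)$, $\Sc_f(H)$ homeomorphically onto $\Fs^\st(H)$, $\Fs_c^\st(H)$, $\Fs_f^\st(H)$, respectively.
\end{theorem}

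For test functions on quasisplit groups this was known from \cite{ArtRel} and \cite[Ch.~IV]{MW}. The proof in \cite{Sun} splits the elliptic characters of each Levi subgroup into a stable and an unstable part and controls the resulting change of basis. It uses the elliptic orthogonality relations, a count of the elliptic characters with given infinitesimal and central character, and stable spectral density for test functions, whose $p$-adic proof is global. To pass to Theorem~\ref{main}, Sunohara shows that $\xi_*$ is finite-to-one on connected components. That step is a study of inertial parameters based on a theorem of Steinberg and on Vinberg's finiteness theorem in invariant theory.

We keep the spectral point of view of \cite{Mok,Won,Sun}. Like \cite{Sun}, we take the invariant Paley--Wiener theorems as known, and we pull functions back along $\xi_*$. None of the tools listed in the previous paragraph enters our proof of Theorem~\ref{main}. Three observations replace them.

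\begin{enumerate}
\item \emph{A right inverse of $\Fst$ is enough, and one can be written down.} We share the required value equally among the members of each discrete packet. Thus the transfer of $f$ is represented by a function $h$ with
\[
\operatorname{tr}(I_M^H\sigma)(h)=\frac{\Theta_{\xi\circ\phi_\sigma}(f)}{n(\phi_\sigma)}
\]
for each discrete series representation $\sigma$ of a Levi subgroup $M$ of $H$. Here $\phi_\sigma$ is the parameter of $\sigma$, and $n(\phi_\sigma)$ is the size of its packet, counted with multiplicity. All other members of Arthur's basis of virtual characters vanish on $h$.
\item \emph{Continuity is automatic.} The right-hand side is continuous in $f$ for each fixed $\sigma$, so the closed graph theorem applies. No topology on the spectral side is needed.
\item \emph{Finiteness is needed only for discrete parameters.} These have no deformations other than conjugation and unramified twisting. In the $p$-adic case they therefore fill out dense subsets of irreducible components of a variety, and a variety has finitely many components.
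\end{enumerate}

The ingredients are classical. Averaging over a packet is familiar from the use of pseudocoefficients in \cite[\S7]{KotShi}, and the deformation argument is Weil's \cite{Weil}. The finiteness of the set of discrete $p$-adic parameters of bounded ramification, up to twist, is proved in another way by Mishra \cite{Mis}. We include a direct proof. No result of \cite{Sun} is used.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:invariant} states the invariant Paley--Wiener theorems. Section~\ref{sec:stable} constructs the right inverse of $\Fst$ and, as an aside, recovers Theorem~\ref{stablePW}. Section~\ref{sec:transfer} proves Theorem~\ref{main}.

\section{Notation and conventions}\label{sec:notation}

Until Section~\ref{sec:transfer}, $G$ is an arbitrary connected reductive group over $F$. Haar measures are fixed, compatibly on stably conjugate tori. We write $\CC^1$ for the unit circle.

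\subsection{Levi subgroups and representations}
Fix a minimal parabolic pair of $G$, and let $\Lc(G)$ be the finite set of standard Levi subgroups, including $G$. For $M\in\Lc(G)$ put $\ak_M^*=X^*(M)\otimes\RR$, where $X^*(M)$ is the lattice of $F$-rational characters. Let $\Pi_2(M)\subseteq\Pi_\temp(M)$ be the sets of classes of discrete series and of irreducible tempered representations of $M(F)$. The group $i\ak_M^*$ acts on both by unramified twisting, written $\pi\mapsto\pi_\lambda$. We identify a virtual representation with its character and write $I_M^G$ for normalised induction.

\subsection{Spaces of functions}
Let $K$ be a maximal compact subgroup of $G(F)$. We write
\[
\Cc(G)\supseteq\Cc_c(G)\supseteq\Cc_f(G)
\]
for the Harish-Chandra Schwartz space, the space $C_c^\infty(G(F))$, and its subspace of left and right $K$-finite functions. The last two coincide if $F$ is non-archimedean. The symbol $\bullet$ stands for any one of the three subscripts: blank, $c$, or $f$.

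Let $\Ic_\bullet(G)$ be the quotient of $\Cc_\bullet(G)$ by the closed subspace on which all regular semisimple orbital integrals vanish. Define $\Sc_\bullet(G)$ in the same way with stable orbital integrals. There are continuous projections $\Ic_\bullet(G)\to\Sc_\bullet(G)$, compatible with the inclusions $\Ic_f\subseteq\Ic_c\subseteq\Ic$ and $\Sc_f\subseteq\Sc_c\subseteq\Sc$. A stable tempered distribution is a continuous linear form on $\Sc(G)$, and hence on each $\Sc_\bullet(G)$. We use the same letter for a function and for its class in these quotients.

By an LF-space we mean a Hausdorff locally convex inductive limit of a sequence of Fr\'echet spaces. With its usual topology each $\Cc_\bullet(G)$ is an LF-space, and so are its Hausdorff quotients $\Ic_\bullet(G)$ and $\Sc_\bullet(G)$.

\begin{lemma}\label{graph}
Let $T:E\to E'$ be a linear map of LF-spaces, and let $U$ be a set of continuous linear forms that separates the points of $E'$. If $u\circ T$ is continuous for all $u\in U$, then $T$ is continuous.
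\end{lemma}

\begin{proof}
The graph of $T$ is the intersection of the closed sets $\{(x,y):u(Tx)=u(y)\}$. A linear map of LF-spaces with closed graph is continuous \cite[Introduction, Th\'eor\`eme~B]{Gro}.
\end{proof}

\section{Invariant Harmonic Analysis}\label{sec:invariant}

\subsection{Growth and support conditions}
We shall meet sets of the form $X=\coprod_{M\in\Lc(G)}X_M$, where $i\ak_M^*$ acts on $X_M$ by $x\mapsto x_\lambda$. Each comes with a height $\|x\|\geq0$, which is identically zero if $F$ is non-archimedean. For $\alpha:X\to\CC$ and $x\in X_M$, put
\[
\alpha_x(\lambda)=\alpha(x_\lambda),\qquad\lambda\in i\ak_M^*.
\]
Fix a norm $|\cdot|$ on each $\ak_{M,\CC}^*$, and consider three conditions on $\alpha$.

\begin{itemize}
\item[(Sch)] Every $\alpha_x$ is smooth, and for all $k,N\geq0$ the operator norm of its $k$th derivative at $0$ satisfies
\[
\sup_{x\in X}\,(1+\|x\|)^N\,|d^k\alpha_x(0)|<\infty.
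\]
\item[(PW)] Every $\alpha_x$ extends to an entire function on $\ak_{M,\CC}^*$, and there is an $r>0$ such that for all $M\in\Lc(G)$ and $N\geq0$,
\[
\sup_{x\in X_M}\ \sup_{s\in\ak_M^*}\,(1+\|x\|)^N\,e^{-r|s|}\,|\alpha_x(s)|<\infty.
\]
\item[(Fin)] The function $\alpha$ vanishes outside finitely many orbits.
\end{itemize}

These conditions do not depend on the norms, and they are unchanged if $1+\|x\|$ is replaced by a comparable function. We define three spaces of functions on $X$ by imposing the conditions shown in the table.
\[
\begin{array}{c|c|c}
 & F\text{ archimedean} & F\text{ non-archimedean}\\ \hline
\Fs(X) & \text{(Sch)} & \text{(Sch), (Fin)}\\
\Fs_c(X) & \text{(PW)} & \text{(PW), (Fin)}\\
\Fs_f(X) & \text{(PW), (Fin)} & \text{(PW), (Fin)}
\end{array}
\]
An operation that preserves each of the three conditions thus preserves all the spaces $\Fs_\bullet$.

\subsection{Invariant Paley--Wiener theorems}
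Let $T_\el(M)$ be Arthur's set of elliptic virtual tempered characters of $M(F)$ \cite{ArtEll}, in the form used in \cite[\S6.2]{MWLocal}. Its construction plays no part here. We need only that it contains $\Pi_2(M)$, that it is stable under twisting by $i\ak_M^*$ and multiplication by $\CC^1$, and that it is transported by conjugation. Put
\[
\wt{T}(G)=\coprod_{M\in\Lc(G)}T_\el(M),\qquad\wt{\Pi}(G)=\coprod_{M\in\Lc(G)}\Pi_2(M).
\]
If $F$ is archimedean, each $\tau\in\wt{T}(G)$ has an infinitesimal character, and $\|\tau\|$ is its length in a fixed Weyl-invariant norm.

Call a function $\alpha$ on $\wt{T}(G)$ \emph{symmetric} if $\alpha(z\tau)=z\alpha(\tau)$ for $z\in\CC^1$, and $\alpha$ takes equal values on $G(F)$-conjugate pairs $(M,\tau)$. In condition (Fin) for $\wt{T}(G)$, orbits are counted modulo $\CC^1$. The invariant Fourier transform of $f\in\Cc(G)$ is
\[
\wh{f}(\tau)=(I_M^G\tau)(f),\qquad\tau\in T_\el(M).
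\]

\begin{theorem}\label{invPW}
The map $f\mapsto\wh{f}$ induces a linear bijection from $\Ic_\bullet(G)$ onto the space of symmetric functions in $\Fs_\bullet(\wt{T}(G))$.
\end{theorem}

For Schwartz functions, the image is determined in \cite{ArtPW}, and injectivity follows from \cite[Theorem~4.1]{ArtFourier}. For $p$-adic test functions the theorem is due to \cite{BDK,Kaz}, and for $K$-finite functions on real groups to \cite{CD}. See \cite[\S6.2]{MWLocal} for its formulation with elliptic characters. For arbitrary test functions on real groups it is due to Bouaziz \cite{Bou}, and appears in this form in \cite[IV.1.4]{MW}.

Our conditions differ from those in the references only in avoiding base points. If $F$ is archimedean, each orbit contains one $\tau$ whose infinitesimal character has no component in $\ak_{M,\CC}^*$. For $\eta\in i\ak_M^*$ and $s\in\ak_M^*$ we then have $\|\tau_\eta\|\asymp\|\tau\|+|\eta|$ and $\alpha_{\tau_\eta}(s)=\alpha_\tau(s+\eta)$. So (PW) is the usual estimate
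\[
|\alpha_\tau(\lambda)|\leq C_N(1+\|\tau\|+|\lambda|)^{-N}e^{r|\operatorname{Re}\lambda|},
\]
powers of $1+|s|$ being absorbed by an increase in $r$. If $F$ is non-archimedean, $\alpha_\tau$ is periodic under a lattice. Given (Fin), condition (Sch) then says that each $\alpha_\tau$ is smooth, and (PW) says that it is a trigonometric polynomial.

\section{Stable Harmonic Analysis}\label{sec:stable}

\subsection{$L$-parameters}\label{sec:parameters}
Let $\Lgp{G}=G^\vee\rtimes W_F$. Put $L_F=W_F$ if $F$ is archimedean and $L_F=\SL_2(\CC)\times W_F$ otherwise. Let $W_F^1$ be the kernel of the absolute value $\|\cdot\|$ on $W_F$. We write an $L$-homomorphism $\phi:L_F\to\Lgp{G}$ as $\phi(l)=(a_\phi(l),w(l))$. It is tempered if $a_\phi(W_F)$ is bounded, and discrete if in addition its image lies in no proper Levi subgroup of $\Lgp{G}$. The $G^\vee$-conjugacy classes of relevant tempered and discrete homomorphisms form the sets $\Phi_\temp(G)\supseteq\Phi_2(G)$.

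For $M\in\Lc(G)$ we regard $\Lgp{M}$ as a subgroup of $\Lgp{G}$. The torus $\Ac_M=Z(M^\vee)^{W_F,\circ}$ has cocharacter lattice $X^*(M)$ and Lie algebra $\ak_{M,\CC}^*$. The twists of a parameter $\phi$ of $M$ are
\begin{equation}\label{twist}
\phi_\lambda(l)=\exp(\log\|w(l)\|\cdot\lambda)\,\phi(l),\qquad\lambda\in\ak_{M,\CC}^*.
\end{equation}
They all agree on $W_F^1$. We use three standard facts, for which see \cite[\S3, \S8]{Borel} and \cite[\S10]{KotCusp}.

\begin{itemize}
\item[(L1)] If the centraliser in $\Lgp{G}$ of a torus of $G^\vee$ maps onto $W_F$, then it is a Levi subgroup of $\Lgp{G}$. If $G$ is quasisplit, it is $G^\vee$-conjugate to $\Lgp{L}$ for some $L\in\Lc(G)$.
\item[(L2)] The centraliser $S_\phi$ in $M^\vee$ of a tempered parameter $\phi$ of $M$ is reductive. The parameter is discrete if and only if $\Ac_M$ is a maximal torus of $S_\phi$, and in that case $S_\phi^\circ=\Ac_M$.
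\item[(L3)] The inclusions $\Lgp{M}\subseteq\Lgp{G}$ induce a surjection
\[
\iota:\wt{\Phi}(G)=\coprod_{M\in\Lc(G)}\Phi_2(M)\longrightarrow\Phi_\temp(G).
\]
\end{itemize}

To measure sizes, fix a faithful algebraic representation $\rho$ of $G^\vee$. For $Y\in\Lie(G^\vee)$, let $|Y|$ be the spectral radius of $d\rho(Y)$. This function is conjugation invariant, is subadditive on commuting elements, and is a norm on the Lie algebra of every torus. We take it as our norm on each $\ak_{M,\CC}^*$.

If $F$ is archimedean, then on $\CC^\times\subseteq W_F$ we have
\[
a_\phi(e^t)=\exp(t\mu_\phi+\bar{t}\nu_\phi),\qquad t\in\CC.
\]
Here $\mu_\phi$ and $\nu_\phi$ lie in the Lie algebra of a torus, and $\mu_\phi-\nu_\phi$ lies in its cocharacter lattice. Twisting by $\lambda$ adds $\lambda$ to both. We define the height on $\wt{\Phi}(G)$ by $\|\phi\|=|\mu_\phi|+|\nu_\phi|$.

For any $F$, let $\Fs_\bullet^\st(G)$ be the space of functions $\beta$ on $\Phi_\temp(G)$ with $\beta\circ\iota\in\Fs_\bullet(\wt{\Phi}(G))$. We say that $\beta$ satisfies (Sch), (PW), or (Fin) if $\beta\circ\iota$ does, and we abbreviate $(\beta\circ\iota)_\phi$ to $\beta_\phi$.

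\subsection{The local Langlands correspondence}

\begin{hypothesis}\label{hyp}
For each $M\in\Lc(G)$ we are given a surjection $\pi\mapsto\phi_\pi$ from $\Pi_\temp(M)$ to $\Phi_\temp(M)$ with finite fibres $\Pi_\phi$, and positive integers $c_\pi$, such that the tempered distributions $\Theta_\phi=\sum_{\pi\in\Pi_\phi}c_\pi\pi$ are stable and the following hold.
\begin{itemize}
\item[(a)] A representation $\pi$ lies in $\Pi_2(M)$ if and only if $\phi_\pi\in\Phi_2(M)$.
\item[(b)] $\Theta_{\phi_\lambda}=(\Theta_\phi)_\lambda$ for $\phi\in\Phi_2(M)$ and $\lambda\in i\ak_M^*$.
\item[(c)] $\Theta_{\iota\phi}=I_M^G\Theta_\phi$ for $\phi\in\Phi_2(M)$.
\end{itemize}
\end{hypothesis}

\begin{remark}
This is a part of what is assumed in \cite[\S4.3]{Sun}. In particular, we do not require the $\Theta_\phi$ to span the stable virtual tempered characters. Compatibility with twisting is listed there for packets, and is used in the form (b) through the identification of $\phi$ with $\Theta_\phi$. Such a normalisation is unavoidable. If one doubled a single $\Theta_\phi$ for $H=G=\GL_1$, Theorem~\ref{main} would fail when $\xi$ is the twist by a non-trivial unitary character, because Fourier transforms are continuous.
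\end{remark}

By (a), the packets $\Pi_\phi$ with $\phi\in\wt{\Phi}(G)$ partition $\wt{\Pi}(G)$. For these $\phi$ put
\[
n(\phi)=\sum_{\sigma\in\Pi_\phi}c_\sigma\geq1.
\]
By (b) and the linear independence of characters, $\phi_{\sigma_\lambda}=(\phi_\sigma)_\lambda$ and $c_{\sigma_\lambda}=c_\sigma$. Hence $n$ is constant on orbits.

If $F$ is archimedean, we use the correspondence of Langlands, which satisfies the hypothesis \cite{LanReal,She}. All $c_\pi$ equal $1$, and $n(\phi)$ is at most the order of the absolute Weyl group. The infinitesimal character of $\sigma\in\Pi_\phi$ is given by $(\mu_\phi,\nu_\phi)$ if $F=\CC$. It is given by $\mu_\phi$ if $F=\RR$, and then $\nu_\phi$ is conjugate to the Galois translate of $\mu_\phi$. For every $F$ we therefore have
\begin{equation}\label{heights}
1+\|\sigma\|\asymp1+\|\phi_\sigma\|,\qquad\sigma\in\wt{\Pi}(G).
\end{equation}

\subsection{A right inverse of the stable Fourier transform}
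Assume Hypothesis~\ref{hyp}. For $f\in\Sc(G)$, define $(\Fst f)(\phi)=\Theta_\phi(f)$.

\begin{proposition}\label{section}\
\begin{enumerate}
\item $\Fst$ maps $\Sc_\bullet(G)$ into $\Fs_\bullet^\st(G)$.
\item There is a linear map $R:\Fs_\bullet^\st(G)\to\Sc_\bullet(G)$ with $\Fst R\beta=\beta$, and $R\beta$ does not depend on the subscript $\bullet$.
\item Let $E$ be an LF-space and $B:E\to\Fs_\bullet^\st(G)$ a linear map. If $e\mapsto(Be)(\phi)$ is continuous for each $\phi\in\Phi_\temp(G)$, then $R\circ B$ is continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\phi\in\Phi_2(M)$, condition (c) reads
\begin{equation}\label{expansion}
\Theta_{\iota\phi}=\sum_{\sigma\in\Pi_\phi}c_\sigma\,I_M^G\sigma.
\end{equation}

(1) Let $f\in\Cc_\bullet(G)$ and $\alpha=\Fst f$. By Theorem~\ref{invPW} we have $\wh{f}\in\Fs_\bullet(\wt{T}(G))$. By \eqref{expansion} and (b),
\[
\alpha_\phi=\sum_{\sigma\in\Pi_\phi}c_\sigma\,\wh{f}_\sigma.
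\]
So (Fin) passes from $\wh{f}$ to $\alpha$. The total weight $n(\phi)$ of this sum is bounded on the set where $\alpha_\phi\neq0$. Indeed, $n$ is bounded everywhere if $F$ is archimedean, and otherwise the set consists of finitely many orbits. In view of \eqref{heights}, (Sch) and (PW) also pass from $\wh{f}$ to $\alpha$.

(2) Given $\beta\in\Fs_\bullet^\st(G)$, define $\beta^\flat$ on $\wt{T}(G)$ by
\begin{equation}\label{flat}
\beta^\flat(z\sigma)=z\,\frac{\beta(\iota\phi_\sigma)}{n(\phi_\sigma)},\qquad z\in\CC^1,\ \sigma\in\wt{\Pi}(G),
\end{equation}
and by $\beta^\flat=0$ outside $\CC^1\wt{\Pi}(G)$. The set $\CC^1\wt{\Pi}(G)$ is stable under $\CC^1$, twisting, and conjugation, and hence so is its complement.

We check that $\beta^\flat$ is symmetric. The representation $I_M^G\sigma$ depends only on the conjugacy class of $(M,\sigma)$, and distinct classes give representations with no common constituent \cite[Proposition~1.1]{ArtEll}. By \eqref{expansion}, $\iota\phi_\sigma$ is the parameter of every constituent of $I_M^G\sigma$, so it depends only on the class of $(M,\sigma)$. Also, $n(\phi)$ is the sum of the coefficients of $\Theta_{\iota\phi}$ with respect to these linearly independent induced characters, so it depends only on $\iota\phi$. This proves the symmetry.

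Next, $\beta^\flat_\sigma=\beta_{\phi_\sigma}/n(\phi_\sigma)$. Since $n\geq1$, it follows from \eqref{heights} that (Sch) and (PW) pass from $\beta$ to $\beta^\flat$. So does (Fin), because packets are finite. Theorem~\ref{invPW} now gives an $h_\beta\in\Ic_\bullet(G)$ with $\wh{h_\beta}=\beta^\flat$. It is unique in $\Ic(G)$, so it is linear in $\beta$ and independent of $\bullet$. Let $R\beta$ be its image in $\Sc_\bullet(G)$. By \eqref{expansion},
\[
\Theta_{\iota\phi}(R\beta)=\sum_{\sigma\in\Pi_\phi}c_\sigma\,\frac{\beta(\iota\phi)}{n(\phi)}=\beta(\iota\phi),
\]
and $\iota$ is surjective by (L3).

(3) The forms $h\mapsto\wh{h}(\tau)$ are continuous on $\Ic_\bullet(G)$ and separate its points. By \eqref{flat}, the composite of such a form with $e\mapsto h_{Be}$ is a scalar multiple of some $e\mapsto(Be)(\phi)$. Lemma~\ref{graph} shows that $e\mapsto h_{Be}$ is continuous, and hence so is $R\circ B$.
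\end{proof}

\subsection{Stable Paley--Wiener theorems}
This subsection is not needed for Theorem~\ref{main}. Here, and only here, we quote stable spectral density for test functions: \emph{$\Fst$ is injective on $\Sc_c(G)$}. For archimedean $F$ this is \cite[Lemma~5.3]{She}. For non-archimedean $F$, the stable virtual tempered characters separate the points of $\Sc_c(G)$. See \cite[Theorems~6.1 and~6.2]{ArtRel} for quasisplit groups and \cite[\S3.2]{Var} for the others. To deduce the injectivity one needs the $\Theta_\phi$ to span those characters. Accordingly, \emph{in Theorem~\ref{stablePW}, Hypothesis~\ref{hyp} is understood to include this spanning property}, as the hypothesis of \cite{Sun} does.

The spaces $\Fs_\bullet^\st(G)$ carry the usual Schwartz and Paley--Wiener topologies, described in \cite[\S3.4, \S4.4]{Sun}. We use only that these make them LF-spaces on which evaluation at each point is continuous.

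\begin{proof}[Proof of Theorem~\ref{stablePW}]
We write $G$ for the group. By Proposition~\ref{section}, $P=R\circ\Fst$ is a continuous endomorphism of $\Sc(G)$ that preserves $\Sc_c(G)$ and satisfies $\Fst P=\Fst$. By the quoted injectivity, $P$ is the identity on $\Sc_c(G)$. This subspace is dense, so $P$ is the identity on $\Sc(G)$. Thus $\Fst$ and $R$ are inverse bijections between $\Sc_\bullet(G)$ and $\Fs_\bullet^\st(G)$. The first is continuous by Lemma~\ref{graph}. The second is continuous by Proposition~\ref{section}(3), with $B$ the identity.
\end{proof}

The idea of passing from test functions to Schwartz functions by density is taken from \cite[\S4.5]{Sun}. Theorem~\ref{stablePW} shows that, under its assumptions, the operator of Theorem~\ref{main} is unique. The operator constructed below is therefore the same as Sunohara's.

\section{Stable Transfer}\label{sec:transfer}

We return to the groups $H$, $G$ and the embedding $\xi$ of the introduction. For a function $\alpha$ on $\Phi_\temp(G)$, put $\xi^*\alpha=\alpha\circ\xi_*$.

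\begin{theorem}\label{pullback}
If $\alpha$ satisfies one of \textup{(Sch)}, \textup{(PW)}, \textup{(Fin)}, then $\xi^*\alpha$ satisfies the same condition. In particular, $\xi^*$ maps $\Fs_\bullet^\st(G)$ into $\Fs_\bullet^\st(H)$.
\end{theorem}

This is a statement about $L$-parameters alone. We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
Define $\Tc_\xi$ as the composite
\[
\Sc_\bullet(G)\xrightarrow{\ \Fst\ }\Fs_\bullet^\st(G)\xrightarrow{\ \xi^*\ }\Fs_\bullet^\st(H)\xrightarrow{\ R\ }\Sc_\bullet(H).
\]
By Proposition~\ref{section}(2), the maps for $\bullet=c,f$ are restrictions of the map on $\Sc(G)$, and
\[
\Theta_\phi(\Tc_\xi f)=(\xi^*\Fst f)(\phi)=\Theta_{\xi_*\phi}(f).
\]
The last expression is continuous in $f\in\Sc_\bullet(G)$. Proposition~\ref{section}(3), with $B=\xi^*\circ\Fst$, shows that $\Tc_\xi$ is continuous in all three cases.
\end{proof}

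\subsection{Reduction to a finiteness statement}
Write $\xi(x,w)=(\xi_0(x)a_\xi(w),w)$. If $\rho$ is the representation of $G^\vee$ fixed in \S\ref{sec:parameters}, then $\rho\circ\xi_0$ is faithful, and we use it to measure sizes for $H$. Thus
\begin{equation}\label{isometry}
|d\xi_0(Y)|=|Y|,\qquad Y\in\Lie(H^\vee).
\end{equation}

Suppose that $F$ is archimedean, and let $\mu_\xi$, $\nu_\xi$, $\|\xi\|$ be the exponents and the height of $\xi|_{W_F}$. The group $\CC^\times$ acts trivially on both dual groups, so $a_\xi(\CC^\times)$ commutes with $\xi_0(H^\vee)$. Hence
\begin{equation}\label{exponents}
\mu_{\xi\circ\phi}=d\xi_0(\mu_\phi)+\mu_\xi,\qquad\nu_{\xi\circ\phi}=d\xi_0(\nu_\phi)+\nu_\xi,
\end{equation}
and all the terms commute. If $F$ is non-archimedean, put $\|\xi\|=0$.

\begin{lemma}\label{family}
Let $M\in\Lc(H)$ and $\phi\in\Phi_2(M)$. There are $L\in\Lc(G)$, $\psi\in\Phi_2(L)$, and a linear isometric embedding $A:\ak_{M,\CC}^*\to\ak_{L,\CC}^*$ with $A(\ak_M^*)\subseteq\ak_L^*$, such that $\|\phi\|\leq\|\psi\|+\|\xi\|$ and
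\[
\xi_*(\iota\phi_\lambda)=\iota\psi_{A\lambda},\qquad\lambda\in i\ak_M^*.
\]
\end{lemma}

\begin{proof}
Put $\psi=\xi\circ\phi$. It is tempered because $\xi$ and $\phi$ are. The torus $\xi_0(\Ac_M)$ centralises the image of $\psi$, so it lies in a maximal torus $T$ of the centraliser of $\psi$ in $G^\vee$. The centraliser of $T$ in $\Lgp{G}$ contains the image of $\psi$, and hence maps onto $W_F$. By (L1), we may conjugate $\xi$ so that this centraliser is $\Lgp{L}$ with $L\in\Lc(G)$. Doing so affects neither $\xi_*$, nor $\|\xi\|$, nor \eqref{isometry}.

Now $T$ is central in $\Lgp{L}$, so $T\subseteq\Ac_L$. Since $\Ac_L$ centralises $\psi$, maximality gives $T=\Ac_L$. By (L2), $\psi$ is a discrete parameter of the quasisplit group $L$. Let $A$ be the differential of the homomorphism of tori $\xi_0:\Ac_M\to\Ac_L$. It maps cocharacters to cocharacters, and it is isometric by \eqref{isometry}. Formula \eqref{twist} gives $\xi\circ\phi_\lambda=\psi_{A\lambda}$. The bound on $\|\phi\|$ follows from \eqref{isometry} and \eqref{exponents}.
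\end{proof}

The remaining ingredient is proved in the next subsection.

\begin{proposition}\label{finite}
Let $M\in\Lc(H)$ and $\psi\in\Phi_\temp(G)$. Consider the $\phi\in\Phi_2(M)$ for which $\xi\circ\phi$ and $\psi$ have $G^\vee$-conjugate restrictions to $W_F^1$. They form finitely many $i\ak_M^*$-orbits.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{pullback}]
For each $\phi\in\wt{\Phi}(H)$, Lemma~\ref{family} gives $\psi\in\wt{\Phi}(G)$ and $A$ with
\[
(\xi^*\alpha)_\phi=\alpha_\psi\circ A,\qquad1+\|\phi\|\leq(1+\|\xi\|)(1+\|\psi\|).
\]
Since $A$ is isometric and preserves real parts, each supremum in (Sch) or (PW) for $\xi^*\alpha$ is at most $(1+\|\xi\|)^N$ times the largest corresponding supremum for $\alpha$, with the same $k$ or $r$.

Suppose that $\alpha\circ\iota$ vanishes outside the orbits of $\psi_1,\dots,\psi_m$. If $(\xi^*\alpha)(\iota\phi)\neq0$, then $\psi$ is a twist of some $\psi_j$. Hence $\xi\circ\phi$ and $\psi_j$ have conjugate restrictions to $W_F^1$. By Proposition~\ref{finite}, these $\phi$ lie in finitely many orbits.
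\end{proof}

\subsection{Finiteness for discrete parameters}

\begin{proof}[Proof of Proposition~\ref{finite} for archimedean $F$]
The restriction of $\xi\circ\phi$ to $\CC^1\subseteq W_F^1$ determines $\mu_{\xi\circ\phi}-\nu_{\xi\circ\phi}$. So \eqref{isometry} and \eqref{exponents} give
\[
|\mu_\phi-\nu_\phi|\leq\|\psi\|+\|\xi\|.
\]
The subgroup $\RR_{>0}$ of $W_F$ is central in $\Lgp{M}$. Therefore $a_\phi(\RR_{>0})$ is a bounded subgroup of $S_\phi^\circ=\Ac_M$, which means that $\mu_\phi+\nu_\phi\in i\ak_M^*$. After a twist we may assume that $\nu_\phi=-\mu_\phi$. Then $2\mu_\phi$ is a cocharacter of bounded size, so it lies in one of finitely many $M^\vee$-conjugacy classes. This leaves finitely many infinitesimal characters for the non-empty packet $\Pi_\phi$. Each infinitesimal character belongs to only finitely many irreducible representations \cite[Theorem~5.5.6]{Wal}. Hence there are finitely many such $\phi$.
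\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite} for non-archimedean $F$]
Here $W_F^1$ is the inertia group. Choose an open subgroup $J$ of it, normal in $W_F$, that acts trivially on $H^\vee$ and $G^\vee$ and satisfies $a_\xi(J)=a_\psi(J)=1$. For each $\phi$ under consideration we have $\xi_0(a_\phi(J))=a_{\xi\circ\phi}(J)=1$. Since $\xi_0$ is injective, $a_\phi(J)=1$.

The group $W=W_F/J$ is generated by the finite normal subgroup $I=W_F^1/J$ and a Frobenius element $\Fr$. Put $\Lambda=\SL_2(\CC)\times W$ and $C=\SL_2(\CC)\times I$. Let $\deg:\Lambda\to\mathbb{Z}$ be the homomorphism with kernel $C$ and $\deg\Fr=1$. Write $\mk=\Lie(M^\vee)$.

Let $V$ be the set of all homomorphisms $\Lambda\to M^\vee\rtimes W$ over $W$ that are algebraic on $\SL_2(\CC)$. We record such a homomorphism by its differential on $\mathfrak{sl}_2$ and its values on $I\cup\{\Fr\}$. This identifies $V$ with a closed subvariety of $\Hom_\CC(\mathfrak{sl}_2,\mk)\times(M^\vee)^{|I|+1}$. The defining equations say that the differential preserves brackets, that the values centralise its image, and that they satisfy the relations of $W$. The connected group $M^\vee\times\Ac_M$ acts algebraically on $V$ by
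\[
((g,z)\cdot\phi)(l)=z^{\deg l}\,g\phi(l)g^{-1}.
\]

Let $\phi\in V$ be discrete, and let $O$ be its orbit. We claim that $T_\phi V=T_\phi O$. A tangent vector to $V$ at $\phi$ is a solution of the defining equations over $\CC[\varepsilon]/(\varepsilon^2)$. As $\SL_2(\CC)$ is simply connected, it integrates to a homomorphism $l\mapsto(1+\varepsilon c(l))\phi(l)$. Here $c:\Lambda\to\mk$ is holomorphic in the $\SL_2(\CC)$ variable and satisfies
\[
c(ll')=c(l)+l\cdot c(l'),
\]
where $\Lambda$ acts on $\mk$ through $\Ad\circ\phi$. The space $T_\phi O$ contains the coboundaries $l\mapsto Y-l\cdot Y$ for $Y\in\mk$, and the cocycles $l\mapsto(\deg l)Z$ for $Z\in\Lie(\Ac_M)$.

Given $c$, let $Y$ be its average over the compact group $\SU(2)\times I$. Averaging the cocycle relation in $l'$ gives $c(l)=Y-l\cdot Y$ on that group. After subtracting this coboundary, $c$ vanishes on $\SU(2)\times I$, and hence on $C$ by holomorphy. Since $C$ is normal, the cocycle relation now gives $c(\Fr)\in\mk^C$. As $\phi$ is tempered, $\Fr$ acts semisimply on $\mk^C$, so
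\[
\mk^C=(1-\Fr)\,\mk^C\oplus\mk^\Lambda.
\]
After subtracting the coboundary of an element of $\mk^C$, we may assume that $Z=c(\Fr)$ lies in $\mk^\Lambda$. Then $c(l)=(\deg l)Z$ for all $l$. By (L2) we have $\mk^\Lambda=\Lie(S_\phi)=\Lie(\Ac_M)$, and the claim follows.

An irreducible component of $V$ that contains $O$ has dimension at most $\dim T_\phi V=\dim O$. Since orbits are locally closed, $O$ is open and dense in that component. Two dense open subsets of a component meet, so distinct orbits of discrete parameters belong to distinct components. There are therefore finitely many such orbits. Finally, two discrete parameters in one orbit differ, up to conjugacy, by a twist by some $\lambda\in\ak_{M,\CC}^*$. Both are tempered, so \eqref{twist} forces $\lambda\in i\ak_M^*$.
\end{proof}

This completes the proofs of Theorem~\ref{pullback} and Theorem~\ref{main}. The case $\bullet=c$ answers Question~\ref{question}.

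\begin{thebibliography}{BDK86}

\bibitem[Art93]{ArtEll}
J.~Arthur, \emph{On elliptic tempered characters}, Acta Math. \textbf{171} (1993), 73--138.

\bibitem[Art94a]{ArtFourier}
J.~Arthur, \emph{On the Fourier transforms of weighted orbital integrals}, J. Reine Angew. Math. \textbf{452} (1994), 163--217.

\bibitem[Art94b]{ArtPW}
J.~Arthur, \emph{The trace Paley Wiener theorem for Schwartz functions}, Contemp. Math., vol.~177, Amer. Math. Soc., 1994, pp.~171--180.

\bibitem[Art96]{ArtRel}
J.~Arthur, \emph{On local character relations}, Selecta Math. (N.S.) \textbf{2} (1996), 501--579.

\bibitem[BDK86]{BDK}
J.~Bernstein, P.~Deligne, and D.~Kazhdan, \emph{Trace Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. \textbf{47} (1986), 180--192.

\bibitem[Bor79]{Borel}
A.~Borel, \emph{Automorphic $L$-functions}, Proc. Sympos. Pure Math., vol.~33, Part~2, Amer. Math. Soc., 1979, pp.~27--61.

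\bibitem[Bou94]{Bou}
A.~Bouaziz, \emph{Int\'egrales orbitales sur les groupes de Lie r\'eductifs}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 573--609.

\bibitem[CD90]{CD}
L.~Clozel and P.~Delorme, \emph{Le th\'eor\`eme de Paley--Wiener invariant pour les groupes de Lie r\'eductifs. II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{23} (1990), 193--228.

\bibitem[GG63]{GG}
I.~M. Gel'fand and M.~I. Graev, \emph{Representations of the group of second-order matrices with elements in a locally compact field and special functions on locally compact fields}, Uspehi Mat. Nauk \textbf{18} (1963), no.~4, 29--99.

\bibitem[Gro55]{Gro}
A.~Grothendieck, \emph{Produits tensoriels topologiques et espaces nucl\'eaires}, Mem. Amer. Math. Soc. \textbf{16} (1955).

\bibitem[Joh17]{Joh}
D.~Johnstone, \emph{A Gelfand--Graev formula and stable transfer factors}, Ph.D. thesis, University of Chicago, 2017.

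\bibitem[Kaz86]{Kaz}
D.~Kazhdan, \emph{Cuspidal geometry of $p$-adic groups}, J. Analyse Math. \textbf{47} (1986), 1--36.

\bibitem[Kot84]{KotCusp}
R.~E. Kottwitz, \emph{Stable trace formula: cuspidal tempered terms}, Duke Math. J. \textbf{51} (1984), 611--650.

\bibitem[Kot90]{KotShi}
R.~E. Kottwitz, \emph{Shimura varieties and $\lambda$-adic representations}, Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I, Academic Press, 1990, pp.~161--209.

\bibitem[Lan89]{LanReal}
R.~P. Langlands, \emph{On the classification of irreducible representations of real algebraic groups}, Math. Surveys Monogr., vol.~31, Amer. Math. Soc., 1989, pp.~101--170.

\bibitem[Lan04]{LanBE}
R.~P. Langlands, \emph{Beyond endoscopy}, Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004, pp.~611--697.

\bibitem[Lan13]{LanST}
R.~P. Langlands, \emph{Singularit\'es et transfert}, Ann. Math. Qu\'e. \textbf{37} (2013), 173--253.

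\bibitem[Mis15]{Mis}
M.~Mishra, \emph{A Galois side analogue of a theorem of Bernstein}, 2015, arXiv:1507.01078.

\bibitem[Mok16]{Mok}
C.~P. Mok, \emph{A weak form of beyond endoscopic decomposition for the stable trace formula of odd orthogonal groups}, 2016, arXiv:1608.03330.

\bibitem[MW16]{MW}
C.~M{\oe}glin and J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue. Vol.~1}, Progr. Math., vol.~316, Birkh\"auser, 2016. Chapter~IV is arXiv:1403.1454.

\bibitem[MW18]{MWLocal}
C.~M{\oe}glin and J.-L. Waldspurger, \emph{La formule des traces locale tordue}, Mem. Amer. Math. Soc. \textbf{251} (2018), no.~1198.

\bibitem[She79]{She}
D.~Shelstad, \emph{Characters and inner forms of a quasi-split group over $\mathbf{R}$}, Compositio Math. \textbf{39} (1979), 11--45.

\bibitem[Sun25]{Sun}
M.~Sunohara, \emph{Stable harmonic analysis and stable transfer}, 2025, arXiv:2505.04910.

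\bibitem[Var24]{Var}
S.~Varma, \emph{Some comments on the stable Bernstein center}, 2024, preprint.

\bibitem[Wal88]{Wal}
N.~R. Wallach, \emph{Real reductive groups. I}, Academic Press, 1988.

\bibitem[Wei64]{Weil}
A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. (2) \textbf{80} (1964), 149--157.

\bibitem[Won22]{Won}
T.~A. Wong, \emph{On the definition of stable transfer factors}, 2022, arXiv:2203.03783.

\end{thebibliography}

\end{document}
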